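\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{The Structure of Koszul Algebras of Deviation Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

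\begin{abstract}
Mantero and Mastroeni classified the Koszul algebras defined by height two ideals of four quadrics. We extend their theorem to ideals of height $g-2$ generated by $g$ quadrics, for every $g$ and over any algebraically closed field. Each such Koszul algebra is the quotient, by a regular sequence of quadrics, of a ring from an explicit list with at most six equations. It follows that all Koszul algebras of deviation at most two are LG-quadratic, and hence satisfy the bound $\beta_i^S(R)\leq\binom{g}{i}$ proposed by Avramov, Conca, and Iyengar. By an example of Conca, the LG-quadratic property fails in deviation three.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$. A graded quotient $R=S/I$ is \emph{Koszul} when the minimal $R$-free resolution of $k$ is linear. The syzygies of such a ring over $S$ often resemble those of a quadratic monomial ideal, and the Taylor resolution suggests the following question of Avramov, Conca, and Iyengar.

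\begin{question}[{\cite[6.5]{ACI}}]\label{Q}
Does a Koszul algebra $R=S/I$ defined by $g$ quadrics satisfy $\beta_i^S(R)\leq\binom{g}{i}$ for every $i$?
\end{question}

One calls $R$ \emph{G-quadratic} if $I$ has a Gr\"obner basis of quadrics in some coordinates, and \emph{LG-quadratic} if it is a G-quadratic algebra modulo a regular sequence of linear forms. Such rings are Koszul and satisfy the bound. They do not exhaust the Koszul algebras.

\begin{example}[Conca, {\cite[3.8]{Co}}]\label{Conca}
The ideal $(xy,xw,(x-y)z,z^2,x^2+zw)$ of $k[x,y,z,w]$ has five generators and height two. It defines a Koszul algebra that is not LG-quadratic.
\end{example}

If $I$ is minimally generated by $g$ quadrics, its \emph{deviation} is $g-\hgt I$. Rings of deviation zero are LG-quadratic \cite[1.2.5]{Ca}. After Boocher, Hassanzadeh, and Iyengar answered Question \ref{Q} for $g\leq3$ \cite{BHI}, Mastroeni classified the Koszul algebras of deviation one and showed that they are LG-quadratic \cite{Ma}. In deviation two, the first substantial case is $g=4$. There Mantero and Mastroeni found first the Betti tables \cite{MM1} and then the equations.

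\begin{thm}[{\cite[3.1, Theorem B]{MM2}}]\label{four}
Over an algebraically closed field, a height two ideal minimally generated by four quadrics defines a Koszul algebra exactly when it is one of the following, and the algebra is then LG-quadratic:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $(x,y)\cap(z,w)$ or $(x,y)^2+(xz+yw)$, with $x,y,z,w$ independent;
\item $(xy,xz,xw,q)$, with $q\in(y,z,w)\setminus(x)$ or $q$ regular modulo $(xy,xz,xw)$;
\item $(xz,yz,q_3,q_4)$, where $q_i=a_ix+b_iy$, $\hgt(q_3,q_4)=2$, and $\hgt(z,q_3,q_4,a_3b_4-a_4b_3)=3$;
\item $(a_1x,a_2x)+(b_3y,b_4y)$, with transversal summands.
\end{enumerate}
\end{thm}

Here two ideals are \emph{transversal} if their intersection equals their product. Our main result removes the restriction $g=4$. In its statement, $M$ and $M'$ are $2\times3$ matrices of linear forms, the $q_i$ are quadrics, and $a,b,c,d,x,y,z,w$ are linear forms.

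\begin{mainthm}\label{A}
Let $k$ be algebraically closed, and let $I\subseteq S$ be an ideal of height $g-2$ minimally generated by $g$ quadrics. Then $R=S/I$ is Koszul if and only if
\[ I=J+(q_{h+1},\dots,q_g), \]
where $q_{h+1},\dots,q_g$ is a regular sequence on $S/J$, and $J$ is an ideal of height $h-2$, minimally generated by $h$ quadrics, of one of the following forms:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $(xa,xb,xc)$, when $h=3$.
\item An ideal listed in Theorem \ref{four}, when $h=4$.
\item When $h=5$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $I_2(M)+(xa,xb)$, with $\hgt I_2(M)=2$ and transversal summands;
\item $(xa,xb,xc,q_4,q_5)$, with $q_4,q_5\in(a,b,c)$;
\item the $4\times4$ Pfaffians of a $5\times5$ alternating matrix of linear forms;
\item $(ax+bz,\ ay+bw,\ cx+dz,\ cy+dw,\ xw-yz)$;
\item $(ax,\ by,\ az+cy,\ bw+dx,\ xy)$;
\item $(ax,\ ay+bx,\ az+cx,\ aw+dx+bz-cy,\ x^2)$;
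\end{enumerate}
where $x,y,z,w$ are independent in \textnormal{(iv)--(vi)}.
\item $I_2(M)+I_2(M')$, when $h=6$.
\end{enumerate}
\end{mainthm}

No assumption is made on the characteristic or on the depth of $R$. The shape of the statement, a small ideal plus a regular sequence, is that of \cite{Ma}. Related work under extra hypotheses includes the theorem of Mastroeni, Schenck, and Stillman that a quadratic Gorenstein ring whose codimension exceeds its regularity by one is defined by five Pfaffians and a regular sequence \cite{MSS}, and the study of Koszul licci ideals in \cite{MMM}.

\begin{mainthm}\label{B}
Over an algebraically closed field, every Koszul algebra of deviation at most two is LG-quadratic. Consequently, Question \ref{Q} has an affirmative answer over any field whenever $\hgt I\geq g-2$.
\end{mainthm}

Example \ref{Conca} has deviation three, so the first assertion is optimal. We do not settle Question \ref{Q} in higher deviation.

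As in \cite{Ma} and \cite{MM2}, our starting point is that the first syzygies of $I$ are generated by linear and Koszul syzygies. The new step is to multiply linear syzygies in the Koszul complex on the quadrics. In deviation two, a product of three of them is a boundary, and the element it bounds has linear coefficients. For five quadrics, this element leads to normal forms. For more quadrics, we use it to find a Hilbert--Burch ideal inside $I$. Several families that survive this analysis fail to be Koszul, and for three of them we rely on the non-Koszul algebra of \cite[Appendix A]{MM2}.

\begin{notation}
From now on, $k$ is algebraically closed, $I\subseteq S$ is minimally generated by quadrics $q_1,\dots,q_g$ spanning a vector space $W$, and $R=S/I$. For a graded module $N$ with Hilbert series $H_N(t)$, we put $K_N(t)=(1-t)^{\dim S}H_N(t)$. ``Independent'' means independent over $k$ unless we say otherwise.
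\end{notation}

Section \ref{background} collects the tools we need. We prove that the list in Theorem \ref{A} is complete in \S\ref{structure}, and that its members are LG-quadratic in \S\ref{LG}. The appendix treats four non-Koszul algebras.

\section{Background on Koszul Homology and Specialization}\label{background}

\begin{prop}[{\cite[\S3.1]{CDR}, \cite[1.4]{OHH}, \cite[3.13]{BC}}]\label{transfer}
The Koszul property passes in both directions between a ring and its quotient by a regular sequence of linear forms or quadrics. It passes from a ring to its graded algebra retracts, and from an initial ideal of $I$ with respect to a weight to $I$.
\end{prop}

Let $E=S\otimes_k\bigwedge W$ be the Koszul complex on the quadrics, with exterior generators $e_1,\dots,e_g$ and $\dd e_i=q_i$. We write products in $E$ by juxtaposition, and $\iota_\lambda$ for contraction with a row vector $\lambda\in\operatorname{Hom}_k(W,S)$. Thus $\dd=\iota_q$, where $q=(q_1,\dots,q_g)$. Let $B\subseteq S_1\otimes W$ be the space of linear syzygies, and set $\beta=\dim B$. A \emph{linear relation} is an identity
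\[ \textstyle\sum_j\ell_j\phi_j=\dd\kappa\qquad(\ell_j\in S_1,\ \phi_j\in B,\ \kappa\in\bigwedge^2W). \]

The next lemma is essentially known. The first half of (a) is \cite[2.8]{Ma}, and the argument for (b) is Gulliksen's \cite[1.4.9]{GL}.

\begin{lemma}\label{H1}
Suppose that $R$ is Koszul and $I\neq0$, and let $\phi_1,\dots,\phi_\beta$ be any basis of $B$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The $R$-module $H_1(E)$ is generated by the $\phi_j$, and its relations are generated by the linear relations.
\item Each $\phi_j$ has a nonzero coefficient in some linear relation.
\item The polynomial $K_R(-t)$ has a positive real root.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $E$ to a Tate resolution of $R$ over $S$ by minimally adjoining a set $X_i$ of variables in each homological degree $i\geq2$. In degrees at most three this agrees with the minimal model, whose variables count the graded deviations of $R$ \cite[\S7.2]{Av}. As $R$ is Koszul, the variables in $X_2$ and $X_3$ have internal degrees $3$ and $4$. So we may take $X_2=\{z_j\}$ with $\dd z_j=\phi_j$, and each element of $\dd X_3$ is $\sum\ell_jz_j-\kappa$ for some linear relation. If $\sum s_j\phi_j=\dd\alpha$ in $E$, the cycle $\sum s_jz_j-\alpha$ is a boundary. Comparing coefficients of the $z_j$ modulo $I$ proves (a).

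Suppose that no linear relation involves $\phi_1$. Then the derivation $\vartheta$ sending $z_1$ to $1$, and the other variables of degree at most three to $0$, commutes with $\dd$. By acyclicity it extends to the whole resolution. Since $\vartheta^n(z_1^{(n)})=1$, the divided power $z_1^{(n)}$ defines a nonzero class in $\Tor_{2n}^S(R,k)$ for every $n$, which is absurd. This proves (b).

Finally, the Poincar\'e series $(1+t)^{\dim S}/K_R(-t)$ of $k$ over $R$ has nonnegative coefficients and is not a polynomial. By Pringsheim's theorem it has a positive real pole.
\end{proof}

Suppose that the $q_i$ arise from the generators $\tilde q_i$ of an ideal $\tilde I\subseteq\tilde S$ by a linear substitution $\sigma:\tilde S\to S$, and put $\tilde R=\tilde S/\tilde I$. Then $R$ is the quotient of $\tilde R\otimes_kS$ by the forms $v-\sigma(v)$, where $v$ runs over the variables of $\tilde S$. We call $I$ a \emph{specialization} of $\tilde I$ if these forms are a regular sequence, or equivalently if $\Tor_1^{\tilde S}(\tilde R,S)=0$. In that case the two ideals have the same height and Betti numbers, $R$ is Koszul if and only if $\tilde R$ is, and $R$ is LG-quadratic if $\tilde R$ is.

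\begin{lemma}\label{spec}
Each of the following conditions makes $I$ a specialization of $\tilde I$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $K_R=K_{\tilde R}$;
\item $\tilde R$ is Cohen--Macaulay and $\hgt I\geq\hgt\tilde I$;
\item $R$ is Koszul, and $B$ is spanned by images of linear syzygies of the $\tilde q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), see \cite[3.2]{St} and \cite[3.5]{BV}. In (c), the linear and Koszul syzygies of $I$ lift to $\tilde S$. They generate all syzygies by Lemma \ref{H1}(a), so $\Tor_1^{\tilde S}(\tilde R,S)=0$.
\end{proof}

A matrix of linear forms of rank one has, after scalar row and column operations, a single nonzero row or a single nonzero column. We also need the analogue in rank two.

\begin{prop}[{\cite{At}, \cite{EH}}]\label{rank2}
Let $\mathcal L$ be a vector space of linear maps $U\to U'$ of rank at most two. Then either $\mathcal L$ maps a subspace of codimension $i$ into a subspace of dimension $j$ with $i+j\leq2$, or in suitable bases $\mathcal L$ is the space of alternating $3\times3$ matrices bordered by zeros.
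\end{prop}

\section{The Structure Theorem}\label{structure}

The \emph{support} of an element or subset of $E$ is the smallest subspace $W'\subseteq W$ such that it lies in $S\otimes\bigwedge W'$. The \emph{length} of $\phi\in S_1\otimes W$ is $\dim\supp\phi$. It equals the height of the ideal $I_1(\phi)$ generated by the coefficients of $\phi$. This section proves the following.

\begin{thm}\label{main}
Suppose that $R$ is Koszul, $\hgt I=g-2$, $g\geq5$, and $\supp B=W$. Then $I$ is one of the ideals $J$ in parts \textnormal{(3)} and \textnormal{(4)} of Theorem \ref{A}.
\end{thm}

We first record how the results below fit together.

\begin{proof}
Lemma \ref{factor} treats the case where three independent quadrics of $I$ have a common factor. In the remaining case, apply Proposition \ref{five} if $g=5$, and Propositions \ref{six} and \ref{exists} if $g\geq6$.
\end{proof}

We keep the hypotheses of Theorem \ref{main} throughout the section. By Krull's height theorem,
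\begin{equation}\label{D}
\text{any $h$ independent quadrics of $I$ generate an ideal of height at least $h-2$.}
\end{equation}
Hence the Koszul complex on any subspace of $W$ has no homology in degrees $i\geq3$. In particular, a cycle in such a degree lies in $IE$, and it is zero if its coefficients are linear.

\begin{lemma}\label{factor}
If three independent quadrics of $I$ have a common factor, then $I$ has the form \textnormal{(3)(ii)}.
\end{lemma}

\begin{proof}
Write $I=(xa,xb,xc,q_4,\dots,q_g)$. Since $\hgt I=g-2$, the sequence $x,q_4,\dots,q_g$ is regular. So in any linear syzygy, the coefficient of $q_i$ for $i\geq4$ is $c_ix$ with $c_i\in k$, and dividing by $x$ gives $\sum c_iq_i\in(a,b,c)$. As $\supp B=W$, we get $I\subseteq(a,b,c)$, and therefore $g=5$.
\end{proof}

From now on we also assume that
\begin{equation}\label{N}
\text{no three independent quadrics of $I$ have a common factor.}
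\end{equation}
A \emph{Hilbert--Burch pair} is a two-dimensional subspace of $B$ with three-dimensional support.

\begin{rmk}\label{HB}
A nonzero linear syzygy has length at least two, and two quadrics have at most one linear syzygy up to scalars. By \eqref{N}, the support of a Hilbert--Burch pair generates a height two ideal $I_0=I_2(M)$, where the rows of $M$ are a basis of the pair. Thus $S/I_0$ is Cohen--Macaulay, and $I_0$ has no further linear syzygies.

Every syzygy $\phi$ of length three belongs to such a pair: the quadrics in its support form a cross product $\phi\times u$, and $u$ is a second linear syzygy. Also, independent quadrics $xa,xb,f\in I$ support such a pair if and only if $f\in(a,b)$, since otherwise $f$ is regular modulo $(xa,xb)$.
\end{rmk}

\subsection{Linear relations}
Any nontrivial linear relation can be written as $\sum_{j=1}^s\ell_j\phi_j=\dd\kappa$ with the $\ell_j$ independent and the $\phi_j$ independent. We call $s$ its \emph{order}. The coefficients of $\dd\kappa$ span the quadrics in $W'=\supp\kappa$. So $q|_{W'}=\sum\ell_ja_j$ for some row vectors $a_j$ of linear forms. Put $\kappa(a_j,a_l)=\iota_{a_l}\iota_{a_j}\kappa$.

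\begin{lemma}\label{relations}
There is an alternating $s\times s$ matrix $(w_{jl})$ with entries in $W$ such that, for all $j$,
\[ \phi_j=\iota_{a_j}\kappa+\sum_l\ell_lw_{jl},\qquad \sum_l\ell_l\bigl(\dd w_{jl}+\kappa(a_j,a_l)\bigr)=0. \]
Moreover, $\dim W'$ is even, and it is at most four if $s\leq3$. If all nontrivial linear relations have order one, then $g\leq2\beta$.
\end{lemma}

\begin{proof}
We have $\sum\ell_j(\phi_j-\iota_{a_j}\kappa)=0$, which gives the first formula. Applying $\dd$ gives the second. The support of a bivector has even dimension, and $\dim W'\leq s+2$ by \eqref{D}. If $s=1$, then $\dim W'=2$ by \eqref{N}, so $\phi_1$ has length two. If all relations have order one, such syzygies span $B$ by Lemma \ref{H1}(b).
\end{proof}

\begin{lemma}\label{three}
We have $\beta\geq3$. If $\beta=3$ and $B$ contains a Hilbert--Burch pair, then $I$ has the form \textnormal{(3)(i)}.
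\end{lemma}

\begin{proof}
Suppose that $\beta\leq2$. As $g\geq5$, there is a relation of order two, and $W=W'+kw_{12}$. So $g=5$, and we may take $\kappa=e_1e_2+e_3e_4$ and $e_5=-w_{12}$. Then $q_5=\kappa(a_1,a_2)$. Hence $I$ arises by substitution from the ideal $\fa_1$ of Proposition \ref{bad}, and the formulas for $\phi_1,\phi_2$ define syzygies of $\fa_1$. By Lemma \ref{spec}(c), $\fa_1$ defines a Koszul algebra, contrary to that proposition.

Now let $\beta=3$, and let $\phi_1,\phi_2$ span a Hilbert--Burch pair with ideal $I_0=(q_1,q_2,q_3)$. The part $\psi$ of $\phi_3$ involving $e_4,\dots,e_g$ has length $g-3$. Choose a linear relation in which $\phi_3$ has a coefficient $x\neq0$. Then $xI_1(\psi)\subseteq I$, so $g=5$ by \eqref{N}. Write $\psi=be_4-ae_5$. The $e_4$ and $e_5$ components of the relation give
\[ (xa,xb)\equiv c\,(q_4,q_5)\pmod{I_0}\qquad\text{for some }c\in k. \]

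If $c\neq0$, then $I=I_0+(xa,xb)$. Its syzygies are generated by those of the two summands and the Koszul syzygies, so the summands are transversal.

If $c=0$, then $I_0=(xa,xb,f)$ with $f=bs_1-as_2$, by Remark \ref{HB}. The syzygy $\phi_3$ reads $bq_4-aq_5=x(bw_1-aw_2)-vf$ for some linear forms $v,w_i$. Hence, for some linear form $u$,
\[ q_4=ua+xw_1-vs_1,\qquad q_5=ub+xw_2-vs_2. \]
So $I$ arises by substitution from $\fa_2$, and all three linear syzygies lift. This again contradicts Lemma \ref{spec}(c) and Proposition \ref{bad}.
\end{proof}

\subsection{Products of linear syzygies}
A \emph{triple} is a three-dimensional subspace of $B$. The next lemma is our main tool.

\begin{lemma}\label{omega}
Let $H$ be a triple with basis $\phi_1,\phi_2,\phi_3$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We have $0\neq\phi_1\phi_2\phi_3=\dd\Omega_H$ for a unique $\Omega_H\in S_1\otimes\bigwedge^4W$, and $\supp\Omega_H=\supp H$.
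\item For $\phi\in H$, we have $\phi\,\Omega_H=\dd\Xi_H(\phi)$ for a unique $\Xi_H(\phi)\in\bigwedge^6W$, and $\phi\,\Xi_H(\phi)=0$.
\item For every $\phi\in B$, we have $\phi\,\Omega_H\in IE$.
\item If $\supp H\neq W$, then $\hgt I_1(\Omega_H)\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the product is zero, apply Proposition \ref{rank2} to the $g\times3$ matrix with columns $\phi_i$. The first alternative gives a zero column, a syzygy of length one, or three independent syzygies on two quadrics, all of which are impossible. The second gives three quadrics proportional to three independent linear forms, contrary to \eqref{N}. So the product is a nonzero cycle with support $\supp H$. The rest follows from the remarks after \eqref{D}.

(b) The element $\phi\,\Omega_H$ is a cycle with quadratic coefficients, so it bounds a unique element with scalar coefficients. Then $\phi\,\Xi_H(\phi)$ is a cycle with linear coefficients.

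(c) Put $\phi_4=\phi$ and $\Pi=\phi_1\phi_2\phi_3\phi_4$. Let $\Omega_i$ be the element with linear coefficients such that $\dd\Omega_i=(-1)^{i-1}\prod_{j\neq i}\phi_j$. Then $\dd(\phi_i\Omega_i)=-\Pi$ for each $i$, so the four elements $\phi_i\Omega_i$ are congruent modulo $IE$. Let $\Theta$ be one of them. For $t\in W^*$, we have $\dd\iota_t\Theta=\iota_t\Pi=\sum t(\phi_i)\dd\Omega_i$. Therefore
\begin{equation}\label{trace}
\iota_t\Theta-\sum_{i=1}^4t(\phi_i)\Omega_i\quad\text{is a boundary.}
\end{equation}
Take $t=e_j^*$, multiply by $e_j$, and sum over $j$. As $\Theta$ has exterior degree five, we obtain $5\Theta\equiv\sum\phi_i\Omega_i\equiv4\Theta$ modulo $IE$. Hence $\Theta\in IE$.

(d) Choose a nonzero $t\in W^*$ vanishing on $\supp H$, and $\phi\in B$ with $t(\phi)\neq0$. By (c), $t(\phi)\Omega_H=\iota_t(\phi\,\Omega_H)\in IE$. Now apply \eqref{N}.
\end{proof}

A change of basis of $H$ only rescales $\Omega_H$ and $\Xi_H$.

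\subsection{Five quadrics}

\begin{prop}\label{five}
If $g=5$, then $I$ has one of the forms in \textnormal{(3)}.
\end{prop}

\begin{proof}
For a triple $H$, write $\Omega_H=\iota_\lambda(e_1\cdots e_5)$, and let $m(H)$ be the dimension of the span of the entries of $\lambda$. We may assume that the first $m(H)$ entries are independent and the others are zero. Lemma \ref{omega} says that $\lambda(\phi)=0$ for $\phi\in H$ and that, up to signs and a common nonzero scalar,
\begin{equation}\label{minors}
\text{the maximal minors of $H$ are the complementary minors of }\begin{pmatrix}q\\ \lambda\end{pmatrix}.
\end{equation}

{\sc Case 1:} $m(H)=3$ for some $H$. View $\lambda$ as a vector with three entries. The first three coordinates of each $\phi\in H$ form a combination of Koszul syzygies on $\lambda$.

Suppose that they vanish for some nonzero $\phi_1\in H$, necessarily unique up to scalars. After changes of basis, $\phi_j\equiv\lambda_1e_j-\lambda_je_1$ modulo $e_4,e_5$ for $j=2,3$. The minors in rows $2,3,4$ and in rows $2,3,5$ are divisible by $\lambda_1^2$. So $\lambda_1$ divides $q_4$ and $q_5$ by \eqref{minors}. The syzygy $\phi_2$ shows that it also divides $q_1$, contrary to \eqref{N}.

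Hence, with $q'=(q_1,q_2,q_3)$, a basis of $H$ reads $q'\times\lambda+q_4u+q_5v=0$ for some $u,v\in S_1^3$. By \eqref{minors}, after rescaling $q$ we have $q_4=\lambda\cdot v$ and $q_5=-\lambda\cdot u$. Then $\lambda\times(q'-u\times v)=0$, so $q'=u\times v+\ell\lambda$ for a linear form $\ell$. Up to sign, these five quadrics are the Pfaffians of
\[ \begin{pmatrix}0&\lambda_3&-\lambda_2&u_1&v_1\\ -\lambda_3&0&\lambda_1&u_2&v_2\\ \lambda_2&-\lambda_1&0&u_3&v_3\\ -u_1&-u_2&-u_3&0&-\ell\\ -v_1&-v_2&-v_3&\ell&0\end{pmatrix}. \]

{\sc Case 2:} $m(H)=4$ for some $H$. Write $\lambda=(x,y,z,w,0)$. Then $\phi_i=\iota_\lambda A_i-u_ie_5$, where the $u_i$ are linear forms and the $A_i\in\bigwedge^2\langle e_1,\dots,e_4\rangle$ are independent. By Witt's theorem, $\mathrm{GL}_4$ has five orbits on the planes in $\mathbb P(\bigwedge^2k^4)$. A plane meets the Klein quadric in a smooth conic, two lines, or a double line, or else it belongs to one of the two families of planes on the quadric. In each orbit, \eqref{minors} determines $q_5$ up to a scalar:
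\[
\begin{array}{l|c|l}
A_1,\ A_2,\ A_3&q_5&\text{form, with its }(u_1,u_2,u_3)\\ \hline
e_1e_2,\ e_3e_4,\ e_1e_4-e_2e_3&xw-yz&\text{(iv)},\quad(b,\,-c,\,d-a)\\
e_1e_2,\ e_1e_3,\ e_2e_4&xy&\text{(v)},\quad(b-a,\,c,\,d)\\
e_1e_2,\ e_1e_3,\ e_1e_4+e_2e_3&x^2&\text{(vi)},\quad(b,\,c,\,d)\\
e_1e_2,\ e_1e_3,\ e_1e_4&x^2&\\
e_1e_2,\ e_1e_3,\ e_2e_3&0&
\end{array}
\]
The last row is impossible. In the fourth, $xq_j-\lambda_jq_1\in(x^2)$ for $j=2,3,4$. This gives $q_1=ax$ and $I\subseteq(a,x)$, which is also impossible.

In each of the first three rows, direct substitution shows that the generators of the indicated form have the syzygies $\iota_\lambda A_i-u_ie_5$ with the listed $u_i$. Choose $a,b,c,d$ to match the given $u_i$. The difference between $(q_1,\dots,q_4)$ and the first four of these generators is annihilated by the $\iota_\lambda A_i$, which are independent over $S$. So it equals $\ell(x,y,z,w)$ for a linear form $\ell$. We absorb it by adding $\ell$ to $a$ and $d$ in (iv), to $a$ and $b$ in (v), and to $a$ in (vi).

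{\sc Case 3:} $m(H)\in\{1,2,5\}$ for all $H$. We first show that $B$ has rank three over $S$. Otherwise, choose $\phi_1,\dots,\phi_4$ with $\Pi\neq0$ in the proof of Lemma \ref{omega}(c). Write $\Theta=Fe_1\cdots e_5$ and $\Omega_i=\iota_{\lambda^i}(e_1\cdots e_5)$. Then $F\neq0$ and $\lambda^i(\phi_j)=\delta_{ij}F$, so the $\lambda^i$ are independent over $S$. By \eqref{trace}, there is a $c\in W$ with
\[ Ft-\sum_it(\phi_i)\lambda^i=t(c)\,q\qquad\text{for all }t\in W^*. \]
Here $c\neq0$, because four vectors cannot span a module of rank five. The identity extends $S$-linearly in $t$, and $t=\lambda^j$ gives $\lambda^j(c)=0$. Taking $e_5=c$ and $t=e_5^*$, we find
\[ q_5=F=\lambda^1(\phi_1),\qquad q_j=-\sum_it(\phi_i)\lambda^i(e_j)\quad(j\leq4). \]
Every nonzero $k$-linear combination of the $\lambda^i$ comes from a triple and vanishes on $e_5$. By the hypothesis of this case, it has rank at most two as a map $\langle e_1,\dots,e_4\rangle\to S_1$. These maps have no common kernel. By Proposition \ref{rank2}, either they send a three-dimensional subspace into a line, or their images lie in a fixed plane. The formulas above then contradict \eqref{N} or $\hgt I=3$.

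Thus the vector $\lambda$ of a triple $H$ annihilates all of $B$. Since $\supp B=W$, we have $m(H)\neq1$. If $m(H)=2$, the first two coordinates of each linear syzygy are a scalar multiple of $(\lambda_2,-\lambda_1)$. So a hyperplane of $B$ is supported on $e_3,e_4,e_5$. Then $\beta=3$ by Remark \ref{HB}, and Lemma \ref{three} gives the form (i).

Finally, suppose that $m(H)=5$, and let $\fb=(\lambda_iq_j-\lambda_jq_i\mid i<j)$. If $\fb\subseteq(P)$ for an irreducible form $P$, then $q\equiv\ell\lambda\pmod P$ for a linear form $\ell$, because the entries of $\lambda$ have grade at least four on $S/(P)$. This would give $I\subseteq(\ell,P)$. So $\hgt\fb\geq2$. Let $Z(q),Z(\lambda)\subseteq S^5$ be the syzygy modules of $q$ and $\lambda$. By \eqref{minors} and the acyclicity criterion \cite{BE1}, their intersection is free on a basis of $H$. The map $q$ sends $Z(\lambda)$ onto $\fb$, and by Lemma \ref{H1}(a) the map $\lambda$ sends $Z(q)$ onto $\fb$. Therefore
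\[ t\,(K_{Z(q)}-3t)=K_\fb=t^2(K_{Z(\lambda)}-3t),\qquad K_{Z(\lambda)}=10t-10t^2+5t^3-t^4. \]
It follows that $K_R=1-5t^2+t^2K_{Z(q)}=(1-t)^3(1+3t+t^2-2t^3+t^4)$. On $t\geq0$, the function $1-3t+t^2+2t^3+t^4$ is convex, with minimum $1/16$ at $t=1/2$. This contradicts Lemma \ref{H1}(c).
\end{proof}

\subsection{Six or more quadrics}

\begin{prop}\label{six}
If $g\geq6$ and $B$ contains a Hilbert--Burch pair, then $I$ has the form \textnormal{(4)}.
\end{prop}

\begin{proof}
Let $I_0=(q_1,q_2,q_3)$ be the ideal of the pair, and let $\bar B$ be the image of $B$ modulo $e_1,e_2,e_3$. By Lemma \ref{three}, $\dim\bar B=\beta-2\geq2$. If all nonzero elements of $\bar B$ had length one, then $\bar B=\ell\langle e_4,\dots,e_g\rangle$ for a linear form $\ell$, so $\ell I\subseteq I_0$. This is impossible because $I_0$ is unmixed of height two. So there are independent $\psi,\psi'\in\bar B$ whose joint support has dimension at least three.

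The quadrics $q_4,\dots,q_g$ generate an ideal of grade $g-4$ in $S/I_0$. Their Koszul homology over this ring therefore vanishes in degrees at least two. Hence $\psi\psi'\equiv\dd\Gamma\pmod{I_0}$ for some $\Gamma\in\bigwedge^3\langle e_4,\dots,e_g\rangle$.

{\sc Case 1:} $\Gamma\neq0$. Over $S/I_0$, the elements $\psi\Gamma$ and $\psi'\Gamma$ are cycles with linear coefficients, so they vanish. We may thus assume that $\Gamma=e_4e_5e_6$ and that $\psi,\psi'$ are the rows of a $2\times3$ matrix $M'$. Then $(q_1,\dots,q_6)=I_0+I_2(M')$. By \eqref{D} and Lemma \ref{spec}(b), this ideal is Cohen--Macaulay of height four. So $q_7,\dots,q_g$ is regular modulo it, and $\supp B=W$ forces $g=6$.

{\sc Case 2:} $\Gamma=0$. Let $C\subseteq S_1\times S_1$ be the span of the rows of the matrix with columns $\psi,\psi'$. Its $2\times2$ minors lie in $I_0$. A two-dimensional subspace of $C$ with zero determinant has the form $A\cdot(\mu,\nu)$, with $A\subseteq S_1$ of dimension two and $(\mu:\nu)\in\mathbb P^1$. By \eqref{N}, there is at most one such subspace for each $(\mu:\nu)$.

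We claim that $\dim C=3$. Suppose that $C'\subseteq C$ has dimension four. The kernel of the determinant on $\bigwedge^2C'$ has dimension at least three, so it meets the Klein quadric in infinitely many points. Using three different directions $(\mu:\nu)$, we get $C'=A\times A$. Then $I_0=(A)^2$, which forces $C=A\times A$. Now $\psi$ gives $aq_4+bq_5\in(a,b)^2$, where $A=\langle a,b\rangle$. So $q_1,\dots,q_5\in(a,b)$, contrary to \eqref{D}.

Thus $\psi,\psi'$ involve only $q'=(q_4,q_5,q_6)$. Suppose first that the entries of $p=\psi\times\psi'$ are independent, so that they generate $I_0$. Write $\psi\cdot q'=u\cdot p$ and $\psi'\cdot q'=v\cdot p$ with $u,v\in S_1^3$. Then $q'+u\times\psi'+\psi\times v$ is orthogonal to $\psi$ and $\psi'$, so it is a scalar multiple of $p$. Hence
\[ (q_1,\dots,q_6)=(\psi\times\psi',\ u\times\psi'+\psi\times v) \]
arises by substitution from the ideal $\fa_3$ of Proposition \ref{bad}.

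If the entries of $p$ are dependent, we may assume that $\psi=xe_4$ and $\psi'=ce_4+be_5-ae_6$. Then $I_0=(xa,xb,f)$ with $f=bs_1-as_2$, and $q_4\in(I_0:x)=(a,b)$. Write $q_4=bs_1'-as_2'$. Solving $bq_5-aq_6\in I_0+(q_4)$ as in Lemma \ref{three} gives
\[ q_5=ua+xw_1-vs_1-v's_1',\qquad q_6=ub+xw_2-vs_2-v's_2' \]
for some linear forms $u,v,v',w_i$. So $(q_1,\dots,q_6)$ arises by substitution from $\fa_4$.

In both situations, \eqref{D}, Lemma \ref{spec}(b), and Proposition \ref{bad} show that $S/(q_1,\dots,q_6)$ is Cohen--Macaulay of codimension four and is not Koszul. As $q_7,\dots,q_g$ is regular on this ring, we contradict Proposition \ref{transfer}.
\end{proof}

\begin{prop}\label{exists}
If $g\geq6$, then $B$ contains a Hilbert--Burch pair.
\end{prop}

\begin{proof}
Assume that it contains none.

{\sc Step 1:} \emph{For every triple $H$, the linear map $\Xi_H$ is nonzero.} Otherwise $\phi\,\Omega_H=0$ for all $\phi\in H$, so $\Omega_H$ is decomposable over the fraction field of $S$. Its values then form a linear space of decomposable $4$-vectors. By the classical description of the linear spaces on a Grassmannian, either $\dim\supp\Omega_H\leq5$, or in some basis $\Omega_H=e_1e_2e_3\psi$ with $\psi\in S_1\otimes\langle e_4,\dots,e_g\rangle$. In the first case, $\Omega_H=\iota_\lambda(e_1\cdots e_5)$, and $\lambda$ has at most two independent entries by Lemma \ref{omega}(d). So we are always in the second case.

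If $\psi$ has length at least two, every $\phi\in H$ is a scalar multiple of $\psi$ modulo $e_1,e_2,e_3$, and $H$ contains a Hilbert--Burch pair. If $\psi=\ell e_4$, then $H$ is given by a $4\times3$ matrix of rank at most two modulo $\ell$. No nonzero syzygy in $H$ vanishes modulo $\ell$. By Proposition \ref{rank2}, after scalar row and column operations, either two columns have the form $\ell w_i+u_ie_1$ with $w_i\in W$, or some row is $\ell$ times a scalar vector. Either way, $H$ contains a Hilbert--Burch pair.

{\sc Step 2:} \emph{The values of $\Xi_H$.} Suppose that $\Xi=\Xi_H(\phi)\neq0$. Since $\phi\,\Xi=0$, every vector in $\supp\phi$ divides $\Xi$. Since $\dd\Xi=\phi\,\Omega_H$, the quadrics in $\supp\Xi$ lie in both $I_1(\phi)$ and $I_1(\Omega_H)$. If $\phi$ has length $r$, then \eqref{D} gives
\begin{equation}\label{sandwich}
\supp\phi\subseteq\supp\Xi\subseteq W\cap I_1(\phi),\qquad\dim\bigl(W\cap I_1(\phi)\bigr)\leq r+2.
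\end{equation}
So $4\leq r\leq6$, and in each case $\Xi$ is decomposable. Moreover $\hgt I_1(\Omega_H)\geq4$, so $\supp H=W$ by Lemma \ref{omega}(d). In particular, if $g\geq7$, then $\Xi_H$ has rank at least two for every $H$.

{\sc Step 3:} \emph{The case $\beta\geq4$.} Fix a four-dimensional subspace $B'\subseteq B$. Its triples are the kernels $H$ of nonzero functionals $\eta\in(B')^*\cong\bigwedge^3B'$, and $\Omega_H$ depends linearly on $\eta$. Hence $\Xi_H(\phi)$ is a linear function of $\phi\otimes\eta$ on the span of the tensors with $\eta(\phi)=0$. If $g=6$, this function is scalar-valued, so it equals $\eta(T\phi)$ for some endomorphism $T$ of $B'$. An eigenvector $\eta$ of the transpose of $T$ gives $\Xi_H=0$, contrary to Step 1.

Let $g\geq7$, and let $Y$ be the variety of flags $k\phi\subseteq H\subseteq B'$ with $\Xi_H(\phi)=0$. By Step 2, a point of $Y$ is determined by $H$, so $\dim Y\leq3$. Fix a general $\phi\in B'$, and consider the map $\eta\mapsto\Xi_H(\phi)$ on the three-dimensional space of functionals vanishing at $\phi$. If $\phi$ has length four or six, this map has rank at most one by \eqref{sandwich}, which forces $\dim Y\geq4$. So $\phi$ has length five, and the map has rank at most two. Hence $\Xi_H(\phi)=0$ for some $H=\langle\phi_1,\phi_2,\phi\rangle$.

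The elements $\Xi_i=\Xi_H(\phi_i)$ are independent. Polarizing the last identity in Lemma \ref{omega}(b) gives
\[ \phi\,\Xi_i=\phi_i\Xi_i=\phi_1\Xi_2+\phi_2\Xi_1=0. \]
So we can write $W=\supp\phi\oplus\langle e_1,e_2\rangle$ and $\Xi_i=\omega e_i$, where $\omega$ spans $\bigwedge^5\supp\phi$. Furthermore $\phi_i=\phi_i'+\ell e_i$, with $\phi_i'$ supported in $\supp\phi$ and a single linear form $\ell\neq0$.

As $\phi\,\Omega_H=0$ and $\phi$ has five independent coefficients, exactness of the Koszul complex on these coefficients gives $\Omega_H=\phi\,\Gamma$ with $\Gamma\in\bigwedge^3W$. Let $\gamma\in\supp\phi$ be the coefficient of $e_1e_2$ in $\Gamma$. Comparing coefficients of $e_1e_2$ in $\phi_1\phi_2\phi=\dd\Omega_H$ gives $\dd\gamma=-\ell^2$, so $\gamma\neq0$. Comparing them in $\phi_i\Omega_H=\dd\Xi_i$ gives $\phi_i'\phi\gamma\equiv0\pmod\ell$. Modulo $\ell$ and $\gamma$, the length of $\phi$ is at least three, so $\phi_i'\equiv c_i\phi$ for some $c_i\in k$. Therefore $\phi_i-c_i\phi=\ell w_i+u_i\gamma$ with $w_i\in W$ and $u_i\in S_1$. These two syzygies span a Hilbert--Burch pair, a contradiction.

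For the remaining steps, $B$ has a basis $\phi_1,\phi_2,\phi_3$. Let $Z\subseteq S_1$ be the space of coefficients of $\phi_3$ in the linear relations. Contracting $\phi_1\phi_2\phi_3=\dd\Omega_B$ with $e_i^*$ and $e_j^*$ gives a relation in $H_1(E)$ in which the coefficient of $\phi_3$ is the corresponding minor of $(\phi_1\ \phi_2)$. By Lemma \ref{H1}(a),
\begin{equation}\label{Z}
I_2(\phi_1\ \phi_2)\subseteq I+(Z).
\end{equation}
This argument applies to every Koszul algebra of deviation two with $\beta=3$.

{\sc Step 4:} \emph{The case $\beta=3$, $g\geq7$.} By Lemma \ref{relations}, there is a relation of order two or three. We use the notation of that lemma.

Suppose that the order is two. Since $\phi_1,\phi_2$ do not span a Hilbert--Burch pair, $W'$ has dimension four, say $W'=\langle e_1,\dots,e_4\rangle$. The quadrics $q_5,\dots,q_g$ are then regular modulo $\fp=(\ell_1,\ell_2)$, so their coefficients in $\phi_3$ lie in $\fp$. As $\supp B=W$, we get $g=7$, and we may assume that modulo $W'$
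\[ \phi_1\equiv\ell_2e_5,\qquad\phi_2\equiv-\ell_1e_5,\qquad\phi_3\equiv\ell_1e_6+\ell_2e_7. \]
By Lemma \ref{H1}(b), there is a nonzero $z\in Z$. Then $z\ell_1,z\ell_2\in W\cap\fp=W'$. So a nonzero linear syzygy is supported in $W'$, contrary to the displayed congruences.

Suppose that the order is three. Then $g=7$, $\dim W'=4$, and $w_{23},w_{31},w_{12}$ are a basis of $W/W'$. The second formula of Lemma \ref{relations} gives a linear form $c$ with
\[ \dd w_{ij}=c\,\ell_l-\kappa(a_i,a_j)\qquad\text{for cyclic permutations $(i,j,l)$ of $(1,2,3)$.} \]
All three syzygies lift when $c$, the $\ell_j$, and the entries of the $a_j$ are replaced by distinct variables. By Lemma \ref{spec}(c), we may pass to this generic ideal. In any relation $\sum\ell_j'\phi_j=\dd\kappa'$, the coefficient $\ell_i'\ell_j-\ell_j'\ell_i$ of $w_{ij}$ lies in $W\cap(\ell_i,\ell_j)=0$. Hence $Z=k\ell_3$. Modulo $\ell_1,\ell_2,\ell_3$ and the entries of $a_3$, the left side of \eqref{Z} contains six independent quadrics, while the right side is generated by one quadric. This is a contradiction.

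{\sc Step 5:} \emph{The case $\beta=3$, $g=6$.} Choose the basis so that $\phi_1,\phi_2$ span the kernel of $\Xi_B$. Under $\bigwedge^4W\cong\bigwedge^2W^*$, a scalar multiple of $\Omega_B$ becomes an alternating $6\times6$ matrix $N$ of linear forms with
\[ N\phi_1=N\phi_2=0,\qquad N\phi_3=q^{\mathsf T}. \]
Let $y$ be a column of six new variables. The entries of $Ny$ have the syzygies $\phi_1,\phi_2,y$. By Lemma \ref{spec}(c), they define a Koszul algebra of deviation two whose linear syzygies are spanned by these three. We apply \eqref{Z} to this algebra, and let $Z$ denote its space of coefficients of $y$.

In a linear relation, the terms quadratic in $y$ show that the coefficient $z$ of $y$ lies in $S_1$. The terms linear in $y$ give
\[ t_1(y)\phi_1+t_2(y)\phi_2+zy=\kappa Ny, \]
with $t_i\in W^*$ and $\kappa$ a scalar matrix. Substituting $y=\phi_j$ for $j=1,2$ yields $t_i(\phi_j)=-\delta_{ij}z$. Thus the row space $C$ of $(\phi_1\ \phi_2)$ contains $Z\times Z$. By \eqref{Z} with $y=0$, this matrix has rank at most one modulo $Z$. So, after a change of basis of $\langle\phi_1,\phi_2\rangle$, either $C=(Z\times Z)\oplus k(u,v)$, or $C=A\times Z$ with $A\supseteq Z$.

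Since there is no Hilbert--Burch pair, $4\leq\dim C\leq6$, and no syzygy has length one or three. In the first alternative, $\dim Z=2$ and some $\phi_i$ has length three, which is excluded. In the second, $\dim Z=2$ and $\dim A\in\{2,4\}$. If $A=Z$, then $W\supseteq xZ\oplus x'Z$ for some linear forms $x,x'$, and Remark \ref{HB} gives a Hilbert--Burch pair.

So we may write $\phi_1=a_1e_1+\dots+a_4e_4$ and $\phi_2=z_1e_5+z_2e_6$, with the $a_i$ independent and the $z_i$ independent. From $N\phi_2=0$, we get $(N_{i5},N_{i6})=c_i(z_2,-z_1)$ with $c_i\in k$ and $c_5=c_6=0$. The fifth entry of $N\phi_1=0$ gives $\sum c_ia_i=0$. Thus all $c_i$ vanish, and $q_5=q_6=0$. This final contradiction completes the proof.
\end{proof}

\section{Applications to the LG-Quadratic Property}\label{LG}

We use the following form of Buchberger's criterion. Quadrics with distinct leading monomials are a Gr\"obner basis if they have at least as many independent linear syzygies as those monomials do. Indeed, the two ideals then have the same dimension in degree three, and the S-pairs of degree four have coprime leading terms.

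\begin{prop}\label{converse}
Every ideal $J$ in Theorem \ref{A} defines an LG-quadratic algebra.
\end{prop}

\begin{proof}
Forms (1) and (2) are covered by \cite[Theorem B]{MM2}. For the others, we show that $J$ is a specialization of the generic ideal of its form, in which the linear forms are distinct variables, and that the generic ideal is G-quadratic.

The generic ideals of the forms (3)(i), (3)(iii), and (4) are G-quadratic, because generic $2\times2$ minors and the Pl\"ucker relations are Gr\"obner bases. The last two are Cohen--Macaulay (see \cite{BE2} for Pfaffians), so Lemma \ref{spec}(b) applies. In (3)(i), transversality and the rigidity of Tor give $K_{S/J}=(1-3t^2+2t^3)(1-2t^2+t^3)$, so Lemma \ref{spec}(a) applies.

In (3)(ii), the ideal $J+(x)=(x,q_4,q_5)$ is a complete intersection, and $(J:x)=(a,b,c)$. Thus $K_{S/J}=(1-t)(1-t^2)^2+t(1-t)^3$ for every ideal of this form. This includes the generic ideal and the ideal $(xa,xb,xc,ua,vb)$ of leading terms of its generators in a suitable order. Both claims follow.

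For (3)(iv)--(vi), number the generators as in Theorem \ref{A}. Three linear syzygies are given in the table in the proof of Proposition \ref{five}. The following table gives a fourth, together with a quadric $p$ such that $p\,(x,y,z,w)\subseteq J$:
\[
\begin{array}{c|c|c|c}
&\text{(iv)}&\text{(v)}&\text{(vi)}\\ \hline
\text{syzygy}&wq_1-zq_2=aq_5&yq_1=aq_5&xq_1=aq_5\\
p&ad-bc&ab&a^2\\
xp&dq_1-bq_3&bq_1&aq_1\\
yp&dq_2-bq_4&aq_2&aq_2-bq_1\\
zp&aq_3-cq_1&bq_3-cq_2&aq_3-cq_1\\
wp&aq_4-cq_2&aq_4-dq_1&aq_4-dq_1-bq_3+cq_2
\end{array}
\]
In the generic case, $J$ thus has four independent linear syzygies and $J^+=J+(p)$ has eight. Use lexicographic orders beginning with $b>c>x$, with $a>b$, and with $c>y$, respectively. In each case, the six leading monomials of $J^+$ polarize to the edge ideal of a four-cycle with pendant edges at two adjacent vertices. This is the diagonal initial ideal of the minors of a generic $2\times4$ matrix. It is Cohen--Macaulay of height three and has a linear resolution with eight first syzygies. By the criterion above, the generic $J^+$ has the same properties.

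Now let $J$ be any ideal of one of these forms. By Lemma \ref{spec}(b), $J^+$ is a specialization of its generic counterpart, so the eight syzygies generate all of its syzygies. Therefore $(J:p)=(x,y,z,w)$, and
\[ K_{S/J}=K_{S/J^+}+t^2(1-t)^4 \]
is the same as in the generic case. So Lemma \ref{spec}(a) applies.

It remains to see that the generic $J$ is G-quadratic. In (iv) and (v), the five leading monomials are the edges of a path, and so have four linear syzygies. In (vi), replace $y$ by $y+a$ and $w$ by $w+c$. This turns $q_2$ into $a^2+ay+bx$ and fixes the other generators. Give $a,b,c$ weight $3$, give $x$ weight $2$ and $z$ weight $1$, and give $d,y,w$ weight $0$. The leading monomials are then $ax,a^2,cx,bz,x^2$, which also have four linear syzygies. In all three cases the generators are a Gr\"obner basis.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $R$ be Koszul of deviation two. Suppose that $\supp B$ lies in a hyperplane of $W$, say the one generating $I'=(q_1,\dots,q_{g-1})$. Lemma \ref{H1}(a) gives $(I':q_g)=I'$, so $S/I'$ is Koszul of deviation two. By induction we may therefore assume that $\supp B=W$. If $g=3$, then $I$ has height one and is of the form (1). Theorem \ref{four} applies if $g=4$, and Theorem \ref{main} applies if $g\geq5$.

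Conversely, $S/J$ is LG-quadratic by Proposition \ref{converse}. This property passes to the quotient by a regular quadric, by Caviglia's argument \cite[1.2.5]{Ca}. Namely, suppose that $A$ is G-quadratic, $L$ is a regular sequence of linear forms on $A$, and $f$ is a quadric regular on $A/(L)$. Then $A[v]/(v^2+f)$ is G-quadratic, and $L,v$ is a regular sequence on it with quotient $A/(L,f)$. So every ring described in Theorem \ref{A} is LG-quadratic, hence Koszul.

Together with \cite[1.2.5]{Ca} and \cite[3.4]{Ma}, this proves the first assertion of Theorem \ref{B}. The bound on Betti numbers follows from the Taylor resolution of a quadratic initial ideal. It holds over any field, because field extensions preserve height, Betti numbers, and the Koszul property.
\end{proof}

\appendix
\section{Four Non-Koszul Algebras}

In this appendix, each ideal is taken in the polynomial ring on the letters that occur in it. Mantero and Mastroeni prove in \cite[3.9, Appendix A]{MM2} that
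\[ \fa_0=(xa,\ xb,\ ua+xw_1,\ ub+xw_2) \]
does not define a Koszul algebra. Set
\begin{align*}
f&=bs_1-as_2,& p_1&=ua+xw_1-vs_1,\\
f'&=bs_1'-as_2',& p_2&=ub+xw_2-vs_2.
\end{align*}

\begin{prop}\label{bad}
None of the ideals
\begin{align*}
\fa_1&=(a_1x+b_1y,\ \dots,\ a_4x+b_4y,\ a_1b_2-a_2b_1+a_3b_4-a_4b_3),\\
\fa_2&=(xa,\ xb,\ f,\ p_1,\ p_2),\\
\fa_3&=(xa-v's_1,\ xb-v's_2,\ f,\ f'+s_1w_2-s_2w_1,\ p_1-v's_1',\ p_2-v's_2'),\\
\fa_4&=(xa,\ xb,\ f,\ f',\ p_1-v's_1',\ p_2-v's_2')
\end{align*}
defines a Koszul algebra. The ideals $\fa_3$ and $\fa_4$ are Cohen--Macaulay of height four.
\end{prop}

\begin{proof}
{\sc The ideal $\fa_1$:} Let $\fc$ be generated by the first four quadrics, and let $q_5$ be the fifth. Then $(\fc:q_5)=(x,y)$. The module $(x,y)/\fc$ is presented by the generic $2\times5$ matrix with columns $(y,-x)$ and $(a_i,b_i)$, so it is resolved by the Buchsbaum--Rim complex. Hence
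\begin{align*}
K_{S/\fa_1}&=(1-t^2)(1-t)^2+t(2-5t+10t^3-10t^4+3t^5)\\
&=(1-t)^3(1+3t+t^2-3t^3).
\end{align*}
For $t>0$, the convex function $1-3t+t^2+3t^3$ lies above its tangent line at $1/2$, which is $t/4$. So Lemma \ref{H1}(c) shows that $S/\fa_1$ is not Koszul.

{\sc The ideal $\fa_2$:} We show that setting $v=0$ does not change $K_{S/\fa_2}$. Whether or not $v=0$, the quadric $p_1$ is regular modulo $(xa,xb,f)=(a,b)\cap(x,f)$. Put $\fc=(xa,xb,f,p_1)$. Then $(\fc:p_2)$ contains
\[ \fc+(a)=(a,\ xb,\ bs_1,\ xw_1-vs_1), \]
which is generated by $a$ and a Hilbert--Burch ideal in the other variables. It suffices to prove that equality holds in both cases.

When $v$ is a variable, $\fc+(a)$ is the intersection of the primes $(a,b,xw_1-vs_1)$ and $(a,x,s_1)$. Neither contains $p_2$, so equality holds. When $v=0$, it is the intersection of $(a,b,w_1)$, $(a,x,s_1)$, and $\fp=(a,b,x)$, and the first two do not contain $p_2$. The quadrics $f,p_1,p_2$ form a regular system of parameters of $S_\fp$, while $xa,xb\in\fp^2$. So $p_2\notin\fc S_\fp$, and $(\fc:p_2)\subseteq\fp$ as required.

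By Lemma \ref{spec}(a), setting $v=0$ is a specialization. Killing $s_1,s_2$ retracts the resulting ring onto the one defined by $\fa_0$. So $S/\fa_2$ is not Koszul.

{\sc The ideals $\fa_3$ and $\fa_4$:} Consider the generic matrices
\[ M=\begin{pmatrix}x&s_1&s_2\\ v'&a&b\end{pmatrix},\qquad M'=\begin{pmatrix}u&s_1'&s_2'\\ v&w_1&w_2\end{pmatrix}, \]
with rows $m_1,m_2$ and $m_1',m_2'$. Then
\[ \fa_3=(m_1\times m_2,\ m_1'\times m_2+m_1\times m_2'). \]
So $\fa_3$ is contained in the initial ideal of $I_2(M)+I_2(M+M')$ when the entries of $M$ have weight $1$ and those of $M'$ have weight $0$. In turn, $\fa_4$ is contained in the initial ideal of $\fa_3$ when $s_1',s_2'$ have weight $1$, $v'$ has weight $-1$, and the other variables have weight $0$. Finally, the substitution
\[ (s_1,s_2,s_1',s_2',u,v,v',w_1,w_2)=(0,a,b,y,0,0,-y,x,0) \]
presents the ring
\[ k[a,b,x,y]/(xa,\ xb,\ a^2,\ b^2-ay,\ x^2+by,\ y^2) \]
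as a quotient of $S/\fa_4$ by eight linear forms. Its degree two part has the basis $ab,ay,by,xy$, and every variable annihilates these monomials. So its Hilbert series is $(1+2t)^2$. We obtain coefficientwise inequalities
\[ \frac{(1+2t)^2}{(1-t)^8}\leq H_{S/\fa_3}(t)\leq H_{S/\fa_4}(t)\leq\frac{(1+2t)^2}{(1-t)^8}. \]
All of them are equalities. Hence the eight linear forms are a regular sequence, $\fa_4$ is an initial ideal of $\fa_3$, and both ideals are Cohen--Macaulay of height four. By Proposition \ref{transfer}, it remains only to show that $S/\fa_3$ is not Koszul.

Set $v=v'=0$ in $\fa_3$. We claim that the zero set still has codimension four. Where $x\neq0$, it is given by $a=b=w_1=w_2=0$. Where $x=0$ and $(a,b)\neq(0,0)$, the equations force $u=0$ and impose one condition on $(s_1,s_2)$ and one on $(s_1',s_2')$. Where $x=a=b=0$, they force $s_1w_2=s_2w_1$. By Lemma \ref{spec}(b), setting $v=v'=0$ is therefore a specialization. Killing the $s_i$ and $s_i'$ retracts the resulting ring onto the one defined by $\fa_0$, so it is not Koszul.
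\end{proof}

\end{document}
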